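\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{maintheorem*}{Main Theorem}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{exa}[theorem]{Example}

\def\CC{\mathbb{C}}
\def\PP{\mathbb{P}}
\def\QQ{\mathbb{Q}}
\def\ZZ{\mathbb{Z}}
\def\Ccal{\mathcal{C}}
\def\Dcal{\mathcal{D}}
\def\Ecal{\mathcal{E}}
\def\Fcal{\mathcal{F}}
\def\Vcal{\mathcal{V}}
\def\gfr{\mathfrak{g}}
\def\sfr{\mathfrak{s}}
\def\Cbf{\mathbf{C}}
\def\Hbf{\mathbf{H}}
\DeclareMathOperator{\Sym}{Sym}
\renewcommand{\arraystretch}{1.2}

\title{Colored Fans of Hilbert Schemes of Conics\\ in Adjoint Varieties: A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

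\begin{abstract}
Kwon proved that the normalized Hilbert scheme of conics in an adjoint variety, not of type $A$ or $C$, is spherical, and determined its colored fan. We give a short proof of this theorem which treats all Lie types together. The open orbit comes from a computation with the Killing form, and the colored fan is read off from the torus weights of at most three double lines. The same argument applies to the Chow scheme.
\end{abstract}

\tableofcontents

\section{Introduction}

Fix a complex simple Lie algebra $\gfr$, with simply connected group $G$. The \emph{adjoint variety} $Z_\gfr\subset\PP(\gfr)$ is the $G$-orbit of the highest root line. It carries a $G$-invariant contact structure. Lines in $Z_\gfr$ are tangent to this structure, so conics are the curves of lowest degree which can be transverse to it. The following works on these conics are the closest to this paper.
\begin{itemize}
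\item Wolf \cite{Wolf} showed that $Z_\gfr$ is fibered in transverse conics over a quaternionic symmetric space. The involution used below is the complexification of his.
\item For $\gfr=G_2$, Manivel \cite[Section 7]{Manivel} parametrized conics by the Cayley grassmannian, a projective symmetric variety.
\item Kwon \cite{Kwon} proved the Main Theorem below and used it to classify the conics in $Z_\gfr$ up to conjugacy.
\item Kwon and Perrin \cite{KwonPerrin} proved that, for a maximal parabolic subgroup $P$, the Hilbert scheme of conics in $G/P$ is spherical exactly when $P$ corresponds to a long root. This generalizes the sphericality assertion of \cite{Kwon}. For the colored fan, the only earlier proof known to us is that of \cite{Kwon}.
\end{itemize}

Our purpose is to give a simpler proof of Kwon's theorem in its precise form, namely \cite[Theorems 3.6 and 3.8]{Kwon}.

\begin{maintheorem*}[Theorems \ref{thm:open} and \ref{thm:hilb}]
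Suppose that $\gfr$ is not of type $A$ or $C$. Let $\Hbf^{nor}(Z_\gfr)$ be the normalization of the component of the Hilbert scheme of $Z_\gfr$ which contains the smooth conics. Then $\Hbf^{nor}(Z_\gfr)$ is a spherical variety. Its open orbit is the symmetric variety of Table \ref{tab:satake}, and its colored fan consists of the colored cones of Table \ref{tab:hilb} and their colored faces.
\end{maintheorem*}

We also recover the companion result \cite[Theorem 3.7]{Kwon} on the Chow scheme (Theorem \ref{thm:chow}).

The proof has three steps. First, the Killing form shows that a conic transverse to the contact structure spans a conjugate of the $\mathfrak{sl}_2$ of the highest root $\rho$. This gives the open orbit. Second, let $\delta$ be the simple root not orthogonal to $\rho$. The conics fixed by a Borel subgroup are double lines, one for each neighbor $\beta$ of $\delta$ in the Dynkin diagram. Third, in a natural projective embedding these double lines have weights, up to sign,
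\[
\mu_\beta=10\rho-6\delta-2\beta ,
\]
and the weights determine the fan. An invariant valuation lies in the cone of $\beta$ when $\mu_\beta$ takes the smallest value on it, and the colors of that cone come from the simple roots orthogonal to $\mu_\beta$.

The main saving is in the third step. In \cite{Kwon} the closed orbits enter through their isotropy groups, which give the colors but not the walls between the cones. To find the walls, one computes the colored faces for the Chow scheme, matches them with orbits of reducible conics, and follows strict transforms of divisors. This takes three separate arguments, for $B_3$, for $D_4$ and for the higher orthogonal types, and the first relies on the embedding $G_2\subset B_3$. Using weights in place of isotropy groups removes all of this. We also do without the classification of lines and planes in $Z_\gfr$, and without the normal bundle computation and the dimension count by which the open orbit is found in \cite{Kwon}.

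Several ingredients are not new. Lemma \ref{lem:stable} is essentially \cite[Lemma 4.7]{Kwon}. Proposition \ref{prop:weights} is a form, for symmetric varieties, of the relation between colored fans and moment polytopes due to Brion \cite{Brion} and Woodward \cite{Woodward}; see \cite[Section 3]{CPV}. The open orbit is also obtained in \cite{KwonPerrin} by moving two points of a conic to torus-fixed points, and with the same involution as here; the conic is then identified by counting torus-fixed stable maps, where we use the Killing form. We prove all three statements directly. Apart from standard facts on algebraic groups and on Hilbert and Chow schemes, we quote only Theorems \ref{thm:irr}--\ref{thm:vust} and the classification of involutions. These general results are also the starting point of \cite{Kwon}.

Section \ref{sec:prelim} sets up the notation and states the quoted results. Section \ref{sec:types} introduces the conics we need and gives the precise statements. The first two steps are carried out in Section \ref{sec:geometry}, and the third in Section \ref{sec:fans}.

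\section{Preliminaries}\label{sec:prelim}

We work over $\CC$. For a vector space $V$, the points of $\PP(V)$ are the lines in $V$.

\subsection{Lie Theory}

Throughout, $\gfr$ is $B_r$ ($r\ge3$), $D_r$ ($r\ge4$) or exceptional, and $\kappa$ is its Killing form. Fix opposite Borel subgroups $B$, $B^-$ of $G$, and put $T=B\cap B^-$. Let $S=\{\alpha_1,\dots,\alpha_r\}$ be the set of simple roots of $B$, and $\rho$ the highest root. We write $\langle\ ,\ \rangle$ for the pairing between the characters $\chi(T)$ and the cocharacters $\chi_*(T)$. Each root $\alpha$ has a root vector $E_\alpha$, a coroot $\alpha^\vee$ and a subgroup $G_\alpha\simeq SL_2$.

Simple roots are numbered as in \cite{OV}. In types $B$ and $D$ this is the usual numbering. In $E_r$, the roots $\alpha_1,\dots,\alpha_{r-1}$ form a chain and $\alpha_r$ is attached to $\alpha_{r-3}$. In $F_4$ and $G_2$ the numbering starts at the short end.

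The extended Dynkin diagrams show that exactly one simple root $\delta$ is not orthogonal to $\rho$, that $\delta$ is long, and that $\langle\rho,\delta^\vee\rangle=1$. Let $N(\delta)\subset S$ be the set of its neighbors (see Table \ref{tab:satake}). As $\delta$ is long, $\langle\beta,\delta^\vee\rangle=-1$ for all $\beta\in N(\delta)$.

\subsection{Adjoint Varieties}

Put $o=[E_\rho]$, so that $Z_\gfr=G\cdot o$. Let $\sfr$ be the Lie algebra of $G_\rho$, with standard basis $E_\rho,h,E_{-\rho}$. The eigenspaces of $\operatorname{ad}h$ give a grading
\[
\gfr=\gfr_{-2}\oplus\gfr_{-1}\oplus\gfr_0\oplus\gfr_1\oplus\gfr_2,\qquad \gfr_{\pm2}=\CC E_{\pm\rho}.
\]
By the representation theory of $\sfr$, the tangent spaces at $E_{\pm\rho}$ to the affine cone over $Z_\gfr$ are
\begin{equation}\label{eq:tangent}
[\gfr,E_{\pm\rho}]=\CC h\oplus\gfr_{\pm1}\oplus\gfr_{\pm2}.
\end{equation}
The \emph{contact distribution} $D$ is the $G$-invariant distribution whose fiber at $o$ is the hyperplane $(\gfr_1\oplus\gfr_2)/\gfr_2$ of $T_oZ_\gfr\simeq[\gfr,E_\rho]/\gfr_2$. We write $\dim\gfr_{\pm1}=2n$, so $\dim Z_\gfr=2n+1$.

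Since $\kappa(E_\rho,E_\rho)=0$, we have $\kappa(x,x)=0$ for all $[x]\in Z_\gfr$. Moreover,
\begin{equation}\label{eq:cell}
\{[x]\in Z_\gfr:\kappa(E_\rho,x)\ne0\}=B\cdot[E_{-\rho}].
\end{equation}
Indeed, the left side is $B$-stable, every $B$-orbit in $Z_\gfr$ contains some $[E_\alpha]$ by the Bruhat decomposition, and $\kappa(E_\rho,E_\alpha)\neq0$ exactly when $\alpha=-\rho$.

\subsection{Hilbert Schemes and Chow Schemes}

A \emph{conic} is a closed subscheme of $\PP(\gfr)$ with Hilbert polynomial $2t+1$. It spans a plane, in which it is defined by one quadratic equation.

\begin{theorem}[\cite{Thomsen}, \cite{KimPandharipande}]\label{thm:irr}
The space of genus $0$ stable maps of a given homology class to a rational homogeneous space is irreducible or empty.
\end{theorem}

As $H_2(Z_\gfr,\ZZ)=\ZZ$, the smooth conics in $Z_\gfr$ therefore form an irreducible family. Let $\Hbf(Z_\gfr)$ and $\Cbf(Z_\gfr)$ be its closures, with the reduced structure, in the Hilbert scheme and in the Chow scheme. Their normalizations $\Hbf^{nor}(Z_\gfr)$ and $\Cbf^{nor}(Z_\gfr)$ are projective $G$-varieties. (In \cite{Kwon} one first passes to the semi-normalization, which does not change the normalization.) Taking fundamental cycles gives a surjective equivariant morphism $FC:\Hbf^{nor}(Z_\gfr)\to\Cbf(Z_\gfr)$; see \cite[Section I.6]{Kollar}.

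We use the standard equivariant morphisms \cite[Sections I.1 and I.3]{Kollar}
\[
\varphi_{\Hbf}:\Hbf(Z_\gfr)\to\operatorname{Gr}(5,\Sym^2\gfr)\subset\PP\big({\textstyle\bigwedge^5}\Sym^2\gfr\big),
\qquad
\varphi_{\Cbf}:\Cbf(Z_\gfr)\to\PP(\Sym^2\gfr\otimes\Sym^2\gfr).
\]
The first sends a conic to the annihilator of the space of quadrics containing it. The second sends a cycle to its Chow form, which has bidegree $(2,2)$ on $\gfr^*\times\gfr^*$. Both are injective, because a conic is cut out by quadrics and a cycle is determined by its Chow form. Hence they induce finite morphisms on the normalizations.

\subsection{Luna--Vust Theory for Symmetric Varieties}

A normal $G$-variety is \emph{spherical} if $B$ has a dense orbit in it. Let $O$ be a homogeneous spherical variety. Let $\Lambda\subset\chi(T)$ be the lattice of weights of the $B$-eigenvectors in $\CC(O)$, and put $\Ecal=\operatorname{Hom}(\Lambda,\QQ)$. Such an eigenvector is determined up to a scalar by its weight, so every $\QQ$-valued valuation of $\CC(O)/\CC$ defines a point of $\Ecal$. This identifies the set of $G$-invariant valuations with a cone $\Vcal\subset\Ecal$. A \emph{color} is a $B$-stable prime divisor $\Dcal$ of $O$, and $\epsilon(\Dcal)\in\Ecal$ is the point defined by its valuation.

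An \emph{$O$-embedding} is a normal $G$-variety $X$ with open orbit $O$. For an orbit $Y\subset X$, let $\Fcal_Y$ be the set of colors whose closures contain $Y$. Let $\Ccal_Y$ be the cone generated by $\epsilon(\Fcal_Y)$ and by the valuations of the $G$-stable prime divisors containing $Y$. These valuations lie in $\Vcal$, so
\begin{equation}\label{eq:generate}
\Ccal_Y=\QQ_{\ge0}\langle\,\Ccal_Y\cap\Vcal,\ \epsilon(\Fcal_Y)\,\rangle .
\end{equation}
The \emph{colored fan} of $X$ is the set of all the \emph{colored cones} $(\Ccal_Y,\Fcal_Y)$. A \emph{colored face} of $(\Ccal,\Fcal)$ is a pair $(\Ccal',\Fcal\cap\epsilon^{-1}(\Ccal'))$, where $\Ccal'$ is a face of $\Ccal$ whose relative interior meets $\Vcal$. One calls $X$ \emph{simple} if it has only one closed orbit.

\begin{theorem}[{\cite{LunaVust}; \cite[Theorem 2.5 and Lemma 3.2]{Knop}}]\label{thm:LV}
Let $X$ be a complete $O$-embedding.
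\begin{enumerate}
\item The map $Y\mapsto(\Ccal_Y,\Fcal_Y)$ is a bijection from the closed orbits to the maximal colored cones. The colored fan consists of these and their colored faces.
\item A valuation $v\in\Vcal$ lies in $\Ccal_Y$ if and only if its center, a closed $G$-stable subvariety of $X$, contains $Y$.
\end{enumerate}
\end{theorem}

Now let $\sigma$ be an involution of $G$. The quotient $O=G/G^\sigma$ is called a \emph{symmetric variety}.

\begin{theorem}[{\cite[Theorem 8.1]{Steinberg}; \cite[Theorem 26.14]{Timashev}}]\label{thm:sym}
The group $G^\sigma$ is connected and reductive, and $G/G^\sigma$ is spherical.
\end{theorem}

To describe the colored data of $O$, one replaces $\sigma$ by a conjugate, which only changes the base point of $O$. The conjugate is chosen so that $T$ is $\sigma$-stable, the torus $T_1=\{t\in T:\sigma(t)=t^{-1}\}^\circ$ has the largest possible dimension, and every positive root is either fixed or made negative by $\sigma$. The nonzero restrictions $\bar\alpha=\alpha|_{T_1}$ of the roots form the \emph{restricted root system} $R_O$. Its simple roots $\lambda_1,\dots,\lambda_m$ are the nonzero restrictions of the elements of $S$. Put
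\[
I_i=\{\alpha\in S:\bar\alpha=\lambda_i\}.
\]
These sets encode the \emph{Satake diagram}: a node is black if it lies in no $I_i$, and two nodes are joined by an arrow if they lie in the same $I_i$. Let $\gamma_1,\dots,\gamma_m$ be the basis of $\chi_*(T_1)\otimes\QQ$ dual to $\lambda_1,\dots,\lambda_m$, so that
\begin{equation}\label{eq:coroot}
\lambda_i^\vee=\sum_j\langle\lambda_j,\lambda_i^\vee\rangle\,\gamma_j .
\end{equation}

\begin{theorem}[{\cite{Vust}; \cite[Section 26]{Timashev}, \cite[Section 2]{Ruzzi}}]\label{thm:vust}
Suppose that $G^\sigma$ is semi-simple and $R_O$ is reduced.
\begin{enumerate}
\item The pairing $\langle\ ,\ \rangle$ identifies $\Ecal$ with $\chi_*(T_1)\otimes\QQ$, and $\Vcal=\QQ_{\ge0}\langle-\gamma_1,\dots,-\gamma_m\rangle$.
\item There are exactly $m$ colors $\Dcal_1,\dots,\Dcal_m$, and $\epsilon(\Dcal_i)=\lambda_i^\vee/2$.
\item For $\alpha\in S$, the minimal parabolic subgroup $BG_\alpha$ stabilizes $\Dcal_i$ if and only if $\alpha\notin I_i$.
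\end{enumerate}
\end{theorem}

\section{Types of Conics in Adjoint Varieties}\label{sec:types}

Only two types of conics play a role in the proof.

\begin{defn}
A \emph{twistor conic} is a smooth conic in $Z_\gfr$ which is nowhere tangent to $D$. A \emph{double line} is a conic whose equation in its plane is the square of a linear form.
\end{defn}

\begin{exa}\label{ex:Crho}
The orbit $C_\rho=G_\rho\cdot o$ is the smooth conic $\{\kappa(x,x)=0\}$ in the plane $\PP(\sfr)$. Hence $C_\rho=Z_\gfr\cap\PP(\sfr)$. Its tangent direction at $o$ is that of $h$, which is not in $D_o$. By homogeneity, $C_\rho$ is a twistor conic.
\end{exa}

\subsection{Statement of Main Theorems}

\begin{theorem}\label{thm:open}
The stabilizer of $C_\rho$ is $G^\sigma$ for an involution $\sigma$ of $G$, and it is connected and semi-simple. In each of $\Hbf(Z_\gfr)$ and $\Cbf(Z_\gfr)$, the set of twistor conics is an open orbit isomorphic to $O_\gfr=G/G^\sigma$. This symmetric variety has dimension $4n$, and Table \ref{tab:satake} gives its Satake diagram.
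\end{theorem}

\begin{table}[ht]
\centering
\begin{tabular}{|c|c|c|c|c|c|}
\hline
$\gfr$ & $\delta$ & $N(\delta)$ & $\gfr^\sigma$ & $R_{O_\gfr}$ & $I_1,\dots,I_m$\\
\hline\hline
$B_r$ ($r\ge4$) & $2$ & $1,3$ & $B_{r-2}\oplus A_1\oplus A_1$ & $B_4$ & $\{1\},\{2\},\{3\},\{4\}$\\
$B_3$ & $2$ & $1,3$ & $A_1^{\oplus3}$ & $B_3$ & $\{1\},\{2\},\{3\}$\\
$D_r$ ($r\ge6$) & $2$ & $1,3$ & $D_{r-2}\oplus A_1\oplus A_1$ & $B_4$ & $\{1\},\{2\},\{3\},\{4\}$\\
$D_5$ & $2$ & $1,3$ & $A_3\oplus A_1\oplus A_1$ & $B_4$ & $\{1\},\{2\},\{3\},\{4,5\}$\\
$D_4$ & $2$ & $1,3,4$ & $A_1^{\oplus4}$ & $D_4$ & $\{1\},\{2\},\{3\},\{4\}$\\
\hline
$E_6$ & $6$ & $3$ & $A_5\oplus A_1$ & $F_4$ & $\{1,5\},\{2,4\},\{3\},\{6\}$\\
$E_7$ & $6$ & $5$ & $D_6\oplus A_1$ & $F_4$ & $\{2\},\{4\},\{5\},\{6\}$\\
$E_8$ & $1$ & $2$ & $E_7\oplus A_1$ & $F_4$ & $\{7\},\{3\},\{2\},\{1\}$\\
$F_4$ & $4$ & $3$ & $C_3\oplus A_1$ & $F_4$ & $\{1\},\{2\},\{3\},\{4\}$\\
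$G_2$ & $2$ & $1$ & $A_1\oplus A_1$ & $G_2$ & $\{1\},\{2\}$\\
\hline
\end{tabular}
\caption{Root Data and Satake Diagrams ($j$ stands for $\alpha_j$).}\label{tab:satake}
\end{table}

By Theorem \ref{thm:sym}, it follows that $\Hbf^{nor}(Z_\gfr)$ and $\Cbf^{nor}(Z_\gfr)$ are spherical $O_\gfr$-embeddings. We describe them in the notation of Theorem \ref{thm:vust}.

\begin{theorem}\label{thm:chow}
The embedding $\Cbf^{nor}(Z_\gfr)$ is simple. Its colors are the $\Dcal_i$ with $I_i\cap N(\delta)=\emptyset$, and its cone is generated by $\Vcal$ and the corresponding $\lambda_i^\vee$. This colored cone is listed in Table \ref{tab:chow}.
\end{theorem}

\begin{table}[ht]
\centering
\begin{tabular}{|c|c|c|}
\hline
$\gfr$ & Generators of the cone & Colors\\
\hline\hline
$B_r$ ($r\ge4$), $D_r$ ($r\ge5$) & $-\gamma_1,-\gamma_2,-\gamma_4,\lambda_2^\vee,\lambda_4^\vee$ & $\Dcal_2,\Dcal_4$\\
$B_3$ & $-\gamma_1,-\gamma_2,-\gamma_3,\lambda_2^\vee$ & $\Dcal_2$\\
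$D_4$ & $-\gamma_1,-\gamma_2,-\gamma_3,-\gamma_4,\lambda_2^\vee$ & $\Dcal_2$\\
$E_6,E_7,E_8,F_4$ & $-\gamma_1,-\gamma_4,\lambda_1^\vee,\lambda_2^\vee,\lambda_4^\vee$ & $\Dcal_1,\Dcal_2,\Dcal_4$\\
$G_2$ & $-\gamma_2,\lambda_2^\vee$ & $\Dcal_2$\\
\hline
\end{tabular}
\caption{The Maximal Colored Cone for $\Cbf^{nor}(Z_\gfr)$.}\label{tab:chow}
\end{table}

\begin{theorem}\label{thm:hilb}
The colored fan of $\Hbf^{nor}(Z_\gfr)$ has one maximal colored cone $(\Ccal_\beta,\Fcal_\beta)$ for each $\beta\in N(\delta)$, and consists of these and their colored faces. Here
\begin{align*}
\Fcal_\beta&=\{\Dcal_i:\ I_i=\{\delta\},\text{ or $I_i$ is orthogonal to both $\delta$ and $\beta$}\},\\
\Ccal_\beta&=\QQ_{\ge0}\big\langle-\gamma_i\ \ (\lambda_i\ne\bar\beta),\quad\lambda_i^\vee\ \ (\Dcal_i\in\Fcal_\beta)\big\rangle .
\end{align*}
These colored cones are listed in Table \ref{tab:hilb}. The embedding is simple exactly for the exceptional Lie algebras.
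\end{theorem}

\begin{table}[ht]
\centering
\begin{tabular}{|c|c|c|c|}
\hline
$\gfr$ & $\bar\beta$ & Generators of $\Ccal_\beta$ & $\Fcal_\beta$\\
\hline\hline
$B_r$ ($r\ge4$), $D_r$ ($r\ge5$) & $\lambda_1$ & $-\gamma_2,-\gamma_4,\lambda_2^\vee,\lambda_4^\vee$ & $\Dcal_2,\Dcal_4$\\
 & $\lambda_3$ & $-\gamma_1,-\gamma_2,-\gamma_4,\lambda_2^\vee$ & $\Dcal_2$\\
\hline
$B_3$ & $\lambda_1$ & $-\gamma_2,-\gamma_3,\lambda_2^\vee$ & $\Dcal_2$\\
 & $\lambda_3$ & $-\gamma_1,-\gamma_2,\lambda_2^\vee$ & $\Dcal_2$\\
\hline
$D_4$ & $\lambda_b$ ($b=1,3,4$) & $-\gamma_i$ ($i\ne b$), $\lambda_2^\vee$ & $\Dcal_2$\\
\hline
$E_6,E_7,E_8,F_4$ & $\lambda_3$ & $-\gamma_1,-\gamma_4,\lambda_1^\vee,\lambda_4^\vee$ & $\Dcal_1,\Dcal_4$\\
\hline
$G_2$ & $\lambda_1$ & $-\gamma_2,\lambda_2^\vee$ & $\Dcal_2$\\
\hline
\end{tabular}
\caption{The Maximal Colored Cones for $\Hbf^{nor}(Z_\gfr)$.}\label{tab:hilb}
\end{table}

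Tables \ref{tab:chow} and \ref{tab:hilb} are obtained by inserting Table \ref{tab:satake} in the formulas of the two theorems. Redundant generators have been dropped using the following cases of \eqref{eq:coroot}:
\[
\begin{array}{ll}
-\gamma_3=\tfrac12\lambda_4^\vee-\gamma_4 & \text{if }R_{O_\gfr}=B_4,\\
-\gamma_2=\lambda_1^\vee-2\gamma_1,\quad-\gamma_3=\lambda_4^\vee-2\gamma_4 & \text{if }R_{O_\gfr}=F_4,\\
-\gamma_1=\lambda_2^\vee-2\gamma_2 & \text{if }R_{O_\gfr}=G_2.
\end{array}
\]
The three tables agree with \cite[Tables 1--3]{Kwon}.

\section{Geometry of Conics}\label{sec:geometry}

\subsection{Twistor Conics}

\begin{lemma}\label{lem:twistor}
Every twistor conic $C$ is $G$-conjugate to $C_\rho$.
\end{lemma}

\begin{proof}
We may assume that $o\in C$. Parametrize $C$ by
\[
t\mapsto[E_\rho+tx+t^2y],
\]
with $[y]$ at $t=\infty$. The vector $x$ is tangent to the cone over $Z_\gfr$ both at $E_\rho$ and at $y$. Since $C$ is transverse to $D_o$, \eqref{eq:tangent} gives $x\in ch+\gfr_1+\gfr_2$ with $c\neq0$. Thus $\kappa(x,x)=c^2\kappa(h,h)\ne0$. The quadratic form $\kappa$ vanishes along $C$, and the coefficient of $t^2$ in this identity gives
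\[
2\kappa(E_\rho,y)=-\kappa(x,x)\ne0 .
\]
By \eqref{eq:cell}, after moving $C$ by an element of $B$ we may assume that $[y]=[E_{-\rho}]$. Then \eqref{eq:tangent} shows that
\[
x\in[\gfr,E_\rho]\cap[\gfr,E_{-\rho}]=\CC h .
\]
Therefore $C\subset Z_\gfr\cap\PP(\sfr)=C_\rho$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:open}]
Smoothness and transversality to $D$ are open conditions in a proper flat family of curves. So by Lemma \ref{lem:twistor} the twistor conics form an open orbit in $\Hbf(Z_\gfr)$. As $FC$ is surjective, their orbit in $\Cbf(Z_\gfr)$ is dense, hence also open. Both orbits are isomorphic to $G/K$, where $K$ is the stabilizer of $C_\rho$. By Example \ref{ex:Crho}, $K$ is the normalizer of $\sfr$.

Let $z$ be the nontrivial central element of $G_\rho\simeq SL_2$, and let $\sigma$ be conjugation by $z$. Since $K$ normalizes $G_\rho$, it centralizes $z$; that is, $K\subset G^\sigma$. Conversely, $z$ acts on $\gfr_k$ by $(-1)^k$, so
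\[
\gfr^\sigma=\gfr_{-2}\oplus\gfr_0\oplus\gfr_2 .
\]
This algebra normalizes $\sfr$, and $G^\sigma$ is connected by Theorem \ref{thm:sym}. Hence $K=G^\sigma$, and $\dim G/K=\dim\gfr_{-1}+\dim\gfr_1=4n$.

The reductive group $K$ has rank $r$, and its root system has the base $(S\setminus\{\delta\})\cup\{\rho\}$ with $r$ elements. So $K$ is semi-simple, of the type shown in Table \ref{tab:satake}. The last two columns of that table are the entries for the pair $(\gfr,\gfr^\sigma)$ in the classification of involutions \cite[Table 26.3]{Timashev}.
\end{proof}

\subsection{Double Lines}

We now find the $B^-$-fixed points of $\Hbf(Z_\gfr)$. If $\xi$ is a long root and $\alpha\in S$, then $\xi+\alpha$ is a weight of $\gfr$ if and only if $\langle\xi,\alpha^\vee\rangle<0$. For the long roots $-\rho$ and $\delta-\rho=s_\delta(-\rho)$, this reads
\begin{equation}\label{eq:steps}
\alpha-\rho\text{ is a weight}\iff\alpha=\delta,\qquad
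\alpha+\delta-\rho\text{ is a weight}\iff\alpha\in N(\delta).
\end{equation}
These weights pair to $-1$ with $\rho^\vee$, so they are roots. Put
\[
e_0=E_{-\rho},\qquad e_1=E_{\delta-\rho},\qquad e_\beta=E_{\beta+\delta-\rho}\quad(\beta\in N(\delta)).
\]
Let $\ell$ be the line $\PP(e_0,e_1)$, and let $\Delta_\beta$ be the double line supported on $\ell$ in the plane $\PP(e_0,e_1,e_\beta)$.

\begin{lemma}\label{lem:stable}
Every $B^-$-stable conic in $\PP(\gfr)$ is one of the $\Delta_\beta$.
\end{lemma}

\begin{proof}
The conic spans a three-dimensional $B^-$-submodule $F\subset\gfr$. Choose a basis $f_0,f_1,f_2$ of $F$, consisting of weight vectors, in which $B^-$ is triangular. Only the multiples of $e_0$ are killed by all $E_{-\alpha}$ with $\alpha\in S$. So $f_0\in\CC e_0$, and the weight of each later basis vector is the weight of an earlier one plus a simple root. By \eqref{eq:steps}, the basis is $e_0,e_1,e_\beta$ up to scalars, for some $\beta\in N(\delta)$.

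Up to nonzero factors, $E_{-\beta}$ and $E_{-\delta}$ act on $F$ as the elementary matrices $e_\beta\mapsto e_1$ and $e_1\mapsto e_0$. Hence the image of $B^-$ in $GL(F)$ contains the whole unitriangular group, which is transitive on $\PP(F)\setminus\ell$. The conic must therefore be supported on $\ell$.
\end{proof}

\begin{proposition}\label{prop:fixed}
The $B^-$-fixed points of $\Hbf(Z_\gfr)$ are exactly the $\Delta_\beta$ with $\beta\in N(\delta)$.
\end{proposition}

\begin{proof}
By Lemma \ref{lem:stable}, it remains to show that each $\beta$ occurs. Let $G'$ be the rank two subgroup generated by $G_\delta$ and $G_\beta$, and let $V'\subset\gfr$ be the simple $G'$-module generated by $e_0$. Its lowest weight is minus the fundamental weight of the long root $\delta$. So the closed orbit $Z'=G'\cdot[e_0]\subset Z_\gfr\cap\PP(V')$ is a plane, a smooth quadric threefold, or $Z_\gfr$ itself, according as $G'$ has type $A_2$, $B_2$ or $G_2$. In particular, $Z'$ contains smooth conics. It is also $B^-$-stable, being an orbit of the parabolic subgroup $G'B^-$.

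By Borel's fixed point theorem, the closure in $\Hbf(Z_\gfr)$ of the set of smooth conics in $Z'$ contains a $B^-$-fixed point. This point is some $\Delta_{\beta'}$, and it is a subscheme of $\PP(V')$. Thus $e_{\beta'}\in V'$. All $T$-weights of $V'$ lie in $-\rho+\ZZ\delta+\ZZ\beta$, so $\beta'=\beta$.
\end{proof}

\section{Computation of Colored Fans}\label{sec:fans}

\subsection{Colored Cones from Weights}

Let $O$ be a symmetric variety as in Theorem \ref{thm:vust}, and let $X$ be a complete $O$-embedding. Suppose that $\varphi:X\to\PP(V)$ is a finite equivariant morphism, where $V$ is a finite-dimensional $G$-module.

Each closed orbit $Y\subset X$ is a flag variety. It has a unique $B^-$-fixed point $y$, and $B\cdot y$ is dense in $Y$. Define $\mu_Y\in\chi(T)$ by the condition that $T$ acts on the line $\varphi(y)\subset V$ with weight $-\mu_Y$.

\begin{proposition}\label{prop:weights}
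Let $M$ be the set of all $\mu\in\chi(T)$ such that $\varphi(X)$ has a $B^-$-fixed point of weight $-\mu$.
\begin{enumerate}
\item The map $Y\mapsto\mu_Y$ is a bijection from the closed orbits of $X$ onto $M$.
\item $\Ccal_Y\cap\Vcal=\{v\in\Vcal:\langle\mu_Y,v\rangle\le\langle\mu,v\rangle\text{ for all }\mu\in M\}$.
\item For any $\alpha\in I_i$, we have $\Dcal_i\in\Fcal_Y$ if and only if $\langle\mu_Y,\alpha^\vee\rangle=0$.
\end{enumerate}
\end{proposition}

\begin{proof}
The line bundle $L=\varphi^*\mathcal O(1)$ is ample and $G$-linearized. Two $B$-eigenvectors of the same weight in $H^0(X,L^k)$ are proportional, since their quotient is constant on the dense $B$-orbit.

The line $\varphi(y)$ is the lowest weight line of a simple summand of $V$. So some $B$-eigenvector of weight $\mu_Y$ in $V^*$ is nonzero on it. Its pull-back is a $B$-eigenvector $s_Y\in H^0(X,L)$ of weight $\mu_Y$, with $s_Y(y)\neq0$. We claim that for every closed $G$-stable subset $W\subset X$,
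\begin{equation}\label{eq:vanish}
s_Y|_W\ne0\iff Y\subset W .
\end{equation}
If $Y\subset W$, this is clear. Otherwise $Y$ and $W$ are disjoint, so by Serre vanishing the restriction $H^0(X,\mathcal I_W\otimes L^k)\to H^0(Y,L^k)$ is surjective for large $k$. By complete reducibility, $s_Y^k|_Y$ lifts to a $B$-eigenvector of weight $k\mu_Y$ which vanishes on $W$. The lift is proportional to $s_Y^k$, which proves the claim.

(1) If $Y'\ne Y$ is another closed orbit, then $s_Y$ vanishes on $Y'$ and $s_{Y'}$ does not. They are not proportional, so $\mu_Y\ne\mu_{Y'}$. For surjectivity, note that the connected group $B^-$ fixes each point of the finite fiber over a $B^-$-fixed point of $\varphi(X)$, and that the $G$-orbit of such a point is closed.

(2) Let $W$ be the center of $v\in\Vcal$, and choose a closed orbit $Y_0\subset W$. For every closed orbit $Y$, the function $s_Y/s_{Y_0}$ lies in the local ring of $X$ along $W$. By \eqref{eq:vanish}, it is a unit there exactly when $Y\subset W$. Hence
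\[
\langle\mu_Y-\mu_{Y_0},v\rangle=v(s_Y/s_{Y_0})\ge0,
\]
with equality exactly when $Y\subset W$. So $\mu_Y$ minimizes $\langle\,\cdot\,,v\rangle$ on $M$ if and only if $Y\subset W$. By Theorem \ref{thm:LV}(2), this means that $v\in\Ccal_Y$.

(3) Put $Q=BG_\alpha$. A $B$-stable prime divisor of $X$ is either $G$-stable or the closure of a color. By Theorem \ref{thm:vust}(3), the only one which is not $Q$-stable is $\overline{\Dcal_i}$.

Suppose that $\langle\mu_Y,\alpha^\vee\rangle\ne0$. Then $Q$ does not stabilize the line $\CC s_Y$, so it does not stabilize the divisor of $s_Y$. This divisor is $B$-stable, hence it has $\overline{\Dcal_i}$ as a component. As $s_Y(y)\ne0$, we get $y\notin\overline{\Dcal_i}$.

Suppose that $\langle\mu_Y,\alpha^\vee\rangle=0$. Then $G_\alpha$ fixes $\varphi(y)$, and hence $y$, because $\varphi$ is finite. So $Q\cdot y=B\cdot y$. The set $Q\cdot\overline{\Dcal_i}$ is irreducible, and it is closed since $Q/B$ is complete. It strictly contains the divisor $\overline{\Dcal_i}$, so it equals $X$. Therefore $\overline{\Dcal_i}$ meets $Q\cdot y=B\cdot y$. Being closed and $B$-stable, it contains $\overline{B\cdot y}=Y$.
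\end{proof}

\subsection{Hilbert Schemes and Chow Schemes for All Types}

\begin{proof}[Proof of Theorem \ref{thm:chow}]
By Borel's theorem applied to the fibers of $FC$, every $B^-$-fixed point of $\Cbf(Z_\gfr)$ is the cycle of a $B^-$-stable conic. So by Proposition \ref{prop:fixed} the only fixed point is $2\ell$. Its Chow form $(e_0\wedge e_1)^2$ has weight $-\mu$, where $\mu=4\rho-2\delta$. For $\alpha\in S$, we have $\langle\mu,\alpha^\vee\rangle\ne0$ exactly when $\alpha\in N(\delta)$.

Apply Proposition \ref{prop:weights} to the morphism induced by $\varphi_\Cbf$, for which $M=\{\mu\}$. There is one closed orbit, its cone contains $\Vcal$, and its colors are as stated. We conclude by \eqref{eq:generate}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:hilb}]
The subspace $\varphi_\Hbf(\Delta_\beta)\subset\Sym^2\gfr$ has the basis
\[
e_0^2,\quad e_0e_1,\quad e_1^2,\quad e_0e_\beta,\quad e_1e_\beta .
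\]
The sum of these five weights is $-\mu_\beta$, where
\[
\mu_\beta=4\rho+4(\rho-\delta)+2(\rho-\delta-\beta)=10\rho-6\delta-2\beta .
\]
Apply Proposition \ref{prop:weights} to the morphism induced by $\varphi_\Hbf$. By Proposition \ref{prop:fixed}, $M=\{\mu_\beta:\beta\in N(\delta)\}$. So $\Hbf^{nor}(Z_\gfr)$ has one closed orbit for each $\beta\in N(\delta)$. By Table \ref{tab:satake}, it is simple exactly when $\gfr$ is exceptional. In view of Theorem \ref{thm:LV}(1), it remains to compute the colored cone of the closed orbit $Y$ attached to $\beta$.

We read the following from Table \ref{tab:satake}. There is an index $d$ with $I_d=\{\delta\}$, the root $\lambda_d$ is long, and restriction maps $N(\delta)$ bijectively onto the set $\{\lambda_j:j\in J\}$ of neighbors of $\lambda_d$. Write $\bar\beta=\lambda_b$, with $b\in J$.

For the colors, we compute
\[
\langle\mu_\beta,\delta^\vee\rangle=10-12+2=0,\qquad
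\langle\mu_\beta,\beta^\vee\rangle=-6\langle\delta,\beta^\vee\rangle-4>0 .
\]
For any other simple root $\alpha$, the number $\langle\mu_\beta,\alpha^\vee\rangle=-6\langle\delta,\alpha^\vee\rangle-2\langle\beta,\alpha^\vee\rangle$ is a sum of two non-negative terms. It vanishes exactly when $\alpha$ is orthogonal to $\delta$ and $\beta$. Hence $\Fcal_Y=\Fcal_\beta$ by Proposition \ref{prop:weights}(3).

For the cone, note that $\mu_{\beta'}-\mu_\beta=2(\beta-\beta')$. Proposition \ref{prop:weights}(2) gives
\[
\Ccal_Y\cap\Vcal=\Big\{-\sum_i a_i\gamma_i:\ a_i\ge0\text{ for all }i,\quad a_b\le a_j\text{ for all }j\in J\Big\}.
\]
This cone is generated by the $-\gamma_i$ with $i\ne b$, together with $-\sum_{j\in J}\gamma_j$. By \eqref{eq:coroot},
\[
-\sum_{j\in J}\gamma_j=\lambda_d^\vee-2\gamma_d .
\]
Since $d\neq b$ and $\Dcal_d\in\Fcal_\beta$, this last generator becomes redundant once the colors are added. Now \eqref{eq:generate} gives $\Ccal_Y=\Ccal_\beta$.
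\end{proof}

\end{document}
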